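\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\frm}{\mathfrak{M}}
\newcommand{\bb}{\mathbb{C}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\hps}{\widehat{\psi}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bos}{\mathrm{bos}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Superstring amplitudes with Ramond punctures\\ and the Gromov--Witten theory of fivefolds}
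\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A genus $g$ amplitude of the type II superstring is an integral over a cycle in $\frm\times\ov\frm$, where $\frm$ is a moduli space of super Riemann surfaces. The cycle thickens the \emph{quasi-diagonal}, on which the two underlying curves agree while their spin structures are independent.

Much is now known about the integrand. Without punctures it is regular near the quasi-diagonal, by work of Felder, Kazhdan and Polishchuk and of Deligne \cite{FKP1,FKP3}. With Ramond punctures, Donagi and Ott \cite{DO} used Witten's super period map \cite{W2} to construct a scalar measure near the diagonal. They asked how to reach the quasi-diagonal, how to include spinor indices, and what the relation to superstring amplitudes is. Spinor-valued measures have since been constructed \cite{D1,Direct}, and Donagi \cite{D2} has compared his with worldsheet correlators at fixed spin structure.

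To obtain an amplitude one must still integrate. There are three difficulties. Supermoduli space is not projected \cite{DW}, so in general the odd variables cannot be integrated first. The spin structures have to be summed. The remaining integral is over a noncompact space.

In this work we carry out all three steps, in every genus $g\ge2$, for a family of type IIA amplitudes with $2g-2$ Ramond punctures. The simplest case is the scattering of five gravitons and $2g-2$ Ramond--Ramond states in flat space $\mathbb R^{10}=\bb^5$. Each state that we use determines a $5\times5$ matrix $\epsilon_i$, and the gravitons have polarizations $\xi_i\otimes\xi_i'$. We prove that the leading low-energy term of the integrand has integral
\begin{equation}\label{flat}
\pm\det(\xi_i\cdot\xi_j')\;\partial_{\epsilon_1}\cdots\partial_{\epsilon_{2g+3}}
\int_{\ov{\mc M}_g}\prod_{a=1}^5\bigl(\tau_a^g+\lambda_1\tau_a^{g-1}+\dots+\lambda_g\bigr),
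\end{equation}
where the integral is regarded as a polynomial in a matrix $\epsilon$ with eigenvalues $\tau_1,\dots,\tau_5$. Up to the factor $\pm\det\epsilon$, this \emph{quintuple Hodge integral} is the equivariant Gromov--Witten invariant of $\bb^5$. The amplitudes determine it for all traceless $\epsilon$, and there is no genus in which they all vanish (Corollary \ref{flatcor}).

Our main result, Theorem \ref{main}, is the corresponding formula for every Calabi--Yau orbifold $[\bb^5/G]$, with any number of twist fields of age one. In sectors whose holonomy fixes only the origin, no gravitons and no limit are needed: the integral of the spin-summed measure is itself the Gromov--Witten invariant.

The model for these results is the discovery of Antoniadis, Gava, Narain and Taylor \cite{AGNT} and of Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV} that two gravitons and $2g-2$ graviphotons on $Z\times\bb^2$ compute the topological string of a Calabi--Yau threefold $Z$; see also \cite{BV}. Ohmori and Tachikawa \cite{OT} used charge conservation to explain why the odd moduli cause no trouble in that calculation. In our terms it is the case where all $\epsilon_i$ lie in $\mathfrak{sl}_2\subset\mathfrak{sl}_5$.

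A similar worldsheet origin for the \emph{refined} topological string has long been sought; proposals include \cite{NaO,AFHNZ,AAFJ}. On the mathematical side, Brini and Schuler \cite{BS}, following ideas of Nekrasov and Okounkov \cite{NO}, define the refined theory as the equivariant Gromov--Witten theory of the fivefold $Z\times\bb^2$. Giacchetto, Pandharipande and Schuler \cite{GPS} conjecture that the integrals in \eqref{flat} are given by the index of eleven-dimensional supergravity. As far as we know, these fivefold invariants have not previously been derived from superstring amplitudes, even at a physical level of rigor.

The following subsections describe the invariants, the steps of the proof, and its limits.

\subsection{Hodge integrals}\label{hodge}

Let $W=\bb^5$ and $T=W^\vee$. Let $G\subset SU(W)$ be a finite group, possibly trivial, and put $k=\dim W^G$. An element with eigenvalues $e^{2\pi\ii\alpha}$, $0\le\alpha<1$, has \emph{age} $\sum\alpha$. Fix $n\ge0$ conjugacy classes of age one. Let $\mc H$ be the stack of connected $G$-covers $\widetilde C\to C$ of smooth genus $g$ curves, with these monodromies at $n$ labeled branch points. It has a smooth compactification $\ov{\mc H}$ by twisted covers, with normal crossing boundary \cite{ACV}. Throughout, we set
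\[
r=g-1,\qquad d=\dim\mc H=3g-3+n,\qquad m=2r+k .
\]
The Hodge bundle $E=(H^0(\omega_{\widetilde C})\otimes T)^G$ has rank $d+m$, and $\End_G(T)$ acts on it. The integral of its equivariant Euler class is a homogeneous polynomial $I$ of degree $m$ on $\End_G(T)$. If $\epsilon$ is semisimple, with eigenvalues $\tau_a$ and eigenbundles $E_a\subset E$, then
\begin{equation}\label{I}
I(\epsilon)=\int_{\ov{\mc H}}\prod_a\sum_j c_j(E_a)\,\tau_a^{\rk E_a-j}.
\end{equation}
The obstruction bundle for constant maps to $[W/G]$ is $E^\vee$, and their deformations are $W^G$. So $\ov{\mc H}$ contributes
\[
(-1)^{g-1+n}\,I(\epsilon)/\det(\epsilon|_{T^G})
\]
to the equivariant Gromov--Witten theory of $[W/G]$. Disconnected covers are induced from subgroups, so nothing is lost by assuming connectedness.

\subsection{The measure}

We use $2r$ Ramond punctures and $k+n$ Neveu--Schwarz (NS) punctures, the latter carrying $k$ gravitons and $n$ twist fields. The measure of \cite{DO} is a power of the inverse Berezinian of the period pairing. Equivalently, it is a Gaussian integral over the closed holomorphic one-forms on the supercurve. We use this second description. Spinors enter as linear functions of the odd periods, and momenta as residues of the one-forms.

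A count of odd variables shows that for $r=g-1$ the measure is divisible by the product of all odd moduli. It is therefore an ordinary differential form, and no projection is needed. This is the mechanism of \cite{OT}, now applied to all five directions at once. Its coefficient involves only the first variation of the periods.

\subsection{The sum over spin structures}

A twisted spin structure is a line bundle $L$ with $L^2\cong K(D)$, where $K$ is the canonical bundle of $C$ and $D$ is the Ramond divisor. Since $r=g-1$, we have $\deg L=\deg K$. Our formula for the coefficient makes sense for every $L$ of this degree, and it defines a theta function of order four on the Picard variety. We show that its sum over the $2^{2g}$ spin structures, with the phases dictated by the super Mumford isomorphism, is $2^g$ times its value at $L=K$. This is a form of Riemann's theta identity, which also drives the calculation in \cite{AGNT}.

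The point $L=K$ is a twisted spin structure only when $D$ is a canonical divisor. For $r=g-1$, this is exactly the bad locus of \cite{DO}. At this point the odd cotangent space becomes the space of quadratic differentials, and the first variation of the periods becomes the second fundamental form of $E$. The measure then turns into a Chern form.

\subsection{Further comments}\label{comments}

When $k>0$ we take the low-energy limit before the final integration over $\mc H$, as is done in \cite{AGNT}. We make no claim about the behavior near the boundary of $\mc H$ at finite momentum. Our targets are flat orbifolds; we do not construct a measure for a curved fivefold. For $r>g-1$ the same count of odd variables shows that the measure with our spinors vanishes. For $r<g-1$ the method does not apply.

The super Mumford isomorphism can be rescaled by a constant depending on $g$ and the number of punctures. We fix this constant in Section \ref{spin}, and do not compare it with the one required by factorization. The symbol $\pm$ denotes a sign depending only on $g,n,k$ and on conventions for ordering odd variables.

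\section{Preliminaries: Covers, states and supermoduli}

\subsection{Covers}

A dot denotes the pairing of $T$ with $W$, and the Hermitian metric identifies $\ov T$ with $W$. For a cover $f:\widetilde C\to C$ in $\mc H$, with branch divisor $Y=y_1+\dots+y_n$, put
\[
\TT=(f_*\bb\otimes T)^G,\qquad \WW=(f_*\bb\otimes W)^G,\qquad
\mc T=\bigl((f_*\mc O\otimes W)^G\bigr)^\vee .
\]
Away from $Y$, the sheaves $\TT$ and $\WW$ are dual unitary local systems. Near $y_j$, the bundle $\mc T$ has a frame $z^{-\alpha}v_\alpha$, where $v_\alpha$ is a multivalued flat frame and $\alpha$ runs through the five exponents of the monodromy. The age condition gives $\det\mc T\cong\mc O(Y)$. We often omit tensor signs between bundles on $C$.

The space $E=H^0(K\mc T)$ consists of the square-integrable holomorphic $\TT$-valued one-forms, and $H^1(K\mc T)=T^G$. Let $E_W$ be the analogous space of $\WW$-valued forms. Then $H:=H^1(C,\TT)=E\oplus\ov{E_W}$. We pair a $\TT$-valued and a $\WW$-valued form by
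\[
\langle a,b\rangle=\frac{\ii}{2\pi}\int_C a\wedge b ,
\]
and normalize the Hodge metrics in the same way. For $t\in E_W$ and $e\in E$, the product $t\cdot e$ lies in $H^0(K^2(Y))$, the cotangent space of $\mc H$. In orthonormal bases $e_\alpha$ and $t_l$, Griffiths' formula \cite{Gr} for the curvature of $E$ reads
\begin{equation}\label{curv}
\Theta_{\alpha\beta}=\sum_l (t_l\cdot e_\alpha)\wedge\ov{(t_l\cdot e_\beta)} .
\end{equation}

We use the following standard fact \cite[Theorems 1.4 and 3.1]{Mu1}; see also \cite[\S5]{CKS} and \cite[\S5]{Ko}. For a family of stable curves over a smooth proper base, smooth outside a normal crossing divisor, the Hodge metric is good in Mumford's sense. Polynomials in the Chern forms of good metrics are integrable and represent the corresponding Chern classes. Goodness passes to the isotypic summands for $G$, since these are orthogonal and extend over the boundary. Hence
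\begin{equation}\label{chern}
\int_{\mc H}\det\Bigl(\epsilon+\frac{\ii}{2\pi}\Theta\Bigr)=I(\epsilon).
\end{equation}

\subsection{External states}\label{states}

There are $m$ external states, inserted at points $x_1,\dots,x_m$. Each has a complex momentum $(p_i,q_i)\in T^G\oplus W^G$, and
\[
p_i\cdot q_i=0,\qquad \sum p_i=0,\qquad \sum q_i=0 .
\]
Each also determines an element $\epsilon_i\in\End_G(T)=(T\otimes W)^G$.
\begin{enumerate}
\item For $i\le 2r$ the state is Ramond--Ramond, with field strength $\epsilon_i$. It is either a \emph{constant flux}, with $p_i=q_i=0$ and $\epsilon_i$ arbitrary, or a \emph{wave}, with $\epsilon_i=p_i\otimes q_i$.
\item For $i>2r$ it is a massless NS--NS state, which we call a \emph{graviton}. It has nonzero polarizations $\xi_i\in T^G$ and $\xi_i'\in W^G$, with $\xi_i\cdot q_i=p_i\cdot\xi_i'=0$. We put $\epsilon_i=p_i\otimes q_i$.
\end{enumerate}
Here $T\otimes W$ is regarded as a summand of the space of bispinors $\bigwedge T\otimes\bigwedge W$. The spinors in $T$ and in $W$ have opposite chirality, as required in type IIA, and the waves satisfy the Dirac equation on both sides. If $k=0$, all states are constant fluxes.

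\subsection{Supermoduli}

We follow the conventions of \cite{DO}. Let $\frm$ parametrize super Riemann surfaces $X$ of genus $g$ with Ramond punctures $R_1,\dots,R_{2r}$ over $x_1,\dots,x_{2r}$, with NS punctures at the other $x_i$ and at the $y_j$, and with a cover of the underlying curve as above. Write $\pi$ for the universal family, and put
\[
D=x_1+\dots+x_{2r},\qquad N=Y+x_{2r+1}+\dots+x_m .
\]
At a point of $\frm_\bos$ we have $\mc O_X=\mc O_C\oplus\Pi L$, with $L^2\cong K(D)$. The even and odd cotangent spaces are $H^0(K^2(N+D))$ and $H^0(KL(N))$, so
\[
\dim\frm=(d+m\,|\,d+k).
\]
The closed one-forms on $R_i$ form an odd line $\Pi\ell_i$, where $\ell_i$ has trivial square and reduces to $L_{x_i}$. Set $\ell=\bigotimes\ell_i$.

Let $\mc H_m$ be the space of covers together with $m$ further distinct points of $C\setminus Y$. The quasi-diagonal $\Gamma$ consists of a point of $\mc H_m$ and two twisted spin structures $L,L'$. We work on analytic charts, in a neighborhood of $\Gamma$ in $\frm\times\ov\frm$. There the two marked topological surfaces and their local systems are identified. A prime marks an object on the second factor, and $\mc J$ is the ideal generated by all odd functions.

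\section{Periods and the pairing}

Let $\mc F$ be the sheaf of $\TT$-valued functions $\Phi$ on $X$ which are holomorphic away from the NS punctures and behave as follows in superconformal coordinates $(z,\theta)$ centered at one of them.
\begin{itemize}
\item At $y_j$, the component along $v_\alpha$ lies in $z^{-\alpha}$ times the ideal $(z,\theta)$ if $\alpha>0$, and is holomorphic if $\alpha=0$.
\item At a graviton, $\Phi-c\,\xi_i\theta/z$ is holomorphic for some function $c$ on the base.
\end{itemize}
These conditions do not depend on the coordinates. Let $\mc Z=d\mc F$ be the corresponding sheaf of closed relative one-forms, and put $\mc E=\pi_*\mc Z$. Let $\mc E_p$ be the space of global closed forms whose local primitives are as in $\mc F$, except for an additional term $p_i\log z$ at each $x_i$.

On a fiber over $\frm_\bos$, writing $\Phi=\varphi+\theta\psi$ gives
\[
\mc Z=K\mc T\oplus\Pi L\mc T_\xi .
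\]
Here $\mc T_\xi\supset\mc T$ allows a simple pole along $\xi_i$ at each graviton, so $\det\mc T_\xi\cong\mc O(N)$. Call $L\in\Pic^{2g-2}(C)$ \emph{good} if $H^1(L\mc T_\xi)=0$. For such $L$, the space $F=H^0(L\mc T_\xi)$ has dimension $d+m$.

\begin{lemma}\label{good}
For each point of $\mc H_m$, all but finitely many $L$ are good. The good locus in $\frm$ is open and dense. Over it, $\mc E$ is a vector bundle with fibers $E\oplus\Pi F$, we have $R^1\pi_*\mc Z=T^G\otimes\mc O$, and $\mc E_p$ is an affine bundle under $\mc E$.
\end{lemma}

\begin{proof}
If $L$ is not good, Serre duality gives a nonzero map $LK^{-1}\to f_*\mc O\otimes W$. Then $f^*(LK^{-1})$ has degree zero and a nonzero map to $\mc O$, so it is trivial. This leaves finitely many $L$. Density follows because the class of $D$ is not locally constant.

As in \cite{W2,DO}, the sheaf $\mc Z$ contains the locally free sheaf $\omega_X\otimes\mc T$, with $\mc T$ extended to $X$ by the same frames. The quotient is supported at the punctures and locally free over the base. Hence $R\pi_*\mc Z$ is perfect, of amplitude $[0,1]$. The sequence
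\begin{equation}\label{poincare}
0\longrightarrow\TT\otimes\pi^{-1}\mc O\longrightarrow\mc F\longrightarrow\mc Z\longrightarrow0
\end{equation}
gives a map $R^1\pi_*\mc Z\to H^2(C,\TT)\otimes\mc O=T^G\otimes\mc O$. On a good fiber it is an isomorphism. By Nakayama's lemma, its source has $k$ generators and it is onto a free module of rank $k$, so it is an isomorphism. It follows that $\mc E$ is locally free and commutes with base change. The obstruction to a section of $\mc E_p$ lies in $R^1\pi_*\mc Z$. It is the sum of the residues, which is zero.
\end{proof}

On the second factor we make the conjugate construction, with $(q_i,\xi_i')$ in place of $(p_i,\xi_i)$. This gives spaces $\mc E'$ and $\mc E_q'$ of $\WW$-valued antiholomorphic forms.

Choose a disc $\Delta\subset C\setminus Y$ containing all the $x_i$. A form $u\in\mc E_p$ has no period around $\partial\Delta$. So there is a unique class $P^+u\in H\otimes\mc O$ which agrees with $u$ outside $\Delta$; this is its \emph{even period}. Its \emph{odd period} $P_i^-u$ is its restriction to $R_i$. At a wave we only use $q_i\cdot P_i^-u$, which is defined because $q_i\cdot u$ is holomorphic there.

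Let $\Phi,\Phi'$ be primitives of $u\in\mc E_p$ and $u'\in\mc E_q'$ on $\Delta$, continued along chosen paths from a base point to the $x_i$. Define
\begin{equation}\label{beta}
\beta(u,u')=\langle P^+u,P^+u'\rangle-\sum_i q_i\cdot\Phi(x_i)-\sum_i p_i\cdot\Phi'(x_i)+\text{constant}.
\end{equation}
The conditions of Section \ref{states} make each term finite, and the constants of integration cancel. At a Ramond puncture we evaluate at any chosen point of $R_i$. By the Riemann bilinear relations, we can choose the last term, depending only on the momenta and the paths, so that
\begin{equation}\label{betared}
\beta(u,u')=\frac{\ii}{2\pi}\int_Cu\wedge u'\qquad\text{on }\Gamma .
\end{equation}
The function $\beta$ is affine in each argument. When an argument lies in $\mc E$ or $\mc E'$, we mean the linear part of $\beta$ in that argument.

\section{The measure}

\subsection{Definition over the good locus}

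We define the correlator of the external states to be the finite-dimensional Gaussian integral
\begin{equation}\label{h}
h=\int_{\mc E_p\times\mc E_q'}e^{-\beta(u,u')}\prod_{i=1}^{2r}(\epsilon_iP_i^-u)\cdot(P_i^-u').
\end{equation}
In the odd directions this is a Berezin integral. In the even directions the quadratic part of $\beta$ has a matrix $A$ which is positive definite on $\Gamma$. We integrate by Wick's rule, with $\int e^{-yAy'}=1/\det A$. The result is a holomorphic section of
\[
(\Ber\mc E\otimes\ell)\boxtimes(\Ber\mc E'\otimes\ell').
\]
Moving the chosen point of $R_i$ changes $\beta$ by a multiple of the odd quantity $q_i\cdot P_i^-u$. This quantity is either zero or a factor of the integrand, so $h$ does not change. The same holds on the second factor.

\begin{remark}
Formula \eqref{h} is the free-field prescription, written in terms of periods. The singularities of $u$ and $u'$ are those imposed on the currents by the vertex operators in their canonical pictures. The Gaussian is the integral over loop momenta \cite{DP}, and its critical value gives the Koba--Nielsen factor. An odd linear factor is its own delta function, so the factors at $R_i$ impose the constraints by which spinors are described in \cite[Appendix C]{W1} and \cite{D1}. If we take $G=1$, omit the NS punctures and momenta, and replace the product by $\exp(-\sum P_i^-u\cdot P_i^-u')$, we recover the inverse fifth Berezinian of \cite{DO}, up to the normalization of the pairings.
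\end{remark}

Choose even and odd frames $e_\alpha$ and $\hps_\alpha$ of $\mc E$, an even section $u_0$ of $\mc E_p$, and similar objects on the second factor. The matrix $A=(\beta(e_\alpha,e'_\beta))$ is invertible. After adding combinations of the $e_\alpha$, we may therefore assume that $u_0$ and the $\hps_\alpha$ are $\beta$-orthogonal to all $e_\beta'$, and symmetrically. This does not change the frames of the Berezinians. Let $\psi_\alpha\in F$ be the reduction of $\hps_\alpha$. With odd integration variables $\gamma_\alpha$, write $\hps=\sum\gamma_\alpha\hps_\alpha$ and $\psi=\sum\gamma_\alpha\psi_\alpha$.

\begin{proposition}\label{top}
The coefficient of $h$ lies in $\mc J^{2(d+k)}$, the last nonzero power of $\mc J$. In the frames above,
\begin{equation}\label{htop}
h=\frac{\mc K}{\det A}\int d\gamma\,d\gamma'\;e^{-S}\prod_{i=1}^{2r}\epsilon_i\psi(x_i)\cdot\psi'(x_i),
\end{equation}
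where $\mc K=e^{-\beta(u_0,u_0')}$ and $S=\beta(\hps,u_0')+\beta(u_0,\hps')+\beta(\hps,\hps')$. Only the reductions of $\mc K$ and $A$, and the terms of $S$ of order one in $\mc J$ for each $\gamma$ or $\gamma'$, contribute.
\end{proposition}

\begin{proof}
Write $u=u_0+\sum y_\alpha e_\alpha+\hps$, and similarly $u'$. By orthogonality,
\[
\beta(u,u')=\beta(u_0,u_0')+yAy'+S .
\]
The functions $\beta(\hps_\alpha,u_0')$ and the components of $P^+\hps_\alpha$ are odd, so they lie in $\mc J$. The same is true on the second factor. Thus every $\gamma$ or $\gamma'$ in $S$ is accompanied by a factor in $\mc J$.

The Berezin integral requires all $2(d+m)$ of these variables. The product in \eqref{h} supplies at most $4r$, so at least $2(d+k)$ come from $S$. This is the odd dimension of $\frm\times\ov\frm$. Any further factor in $\mc J$ gives zero. In particular we may replace $P_i^-u$ by its value $\psi(x_i)$ modulo $\mc J$. The integral over $y,y'$ then gives $1/\det A$.
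\end{proof}

\subsection{First variation of the periods}

Fix a point of $\frm_\bos$. Represent a basis of $H^1(L^{-1}(-N))$ by sections $\chi_a$ of $L^{-1}$ near the boundaries of disjoint discs which contain no Ramond point. Let $\eta_a\in H^0(KL(N))$ be the dual basis. For a section $\sigma$ of $KL$ defined near these boundaries, put
\[
[\sigma]=\sum_{a=1}^{d+k}\frac{\eta_a}{2\pi\ii}\oint\chi_a\sigma .
\]
Thus $[\sigma]=\sigma$ if $\sigma\in H^0(KL(N))$. Regard the $\eta_a$ as odd variables, and reglue the discs by $1+\eta_a\chi_a(\partial_\theta-\theta\partial_z)$. This gives a slice $\bb^{0|d+k}\to\frm$ which spans the odd tangent space. By Proposition \ref{top}, we may compute $h$ on products of such slices. On a slice we use the point $\theta=0$ of each $R_i$.

Let $\mathsf G(x,y)$ be a symmetric Green function on $C$, with singularity $\log|x-y|^2$.

\begin{lemma}\label{variation}
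In \eqref{htop} we may take
\begin{equation}\label{S}
S=\pm[t_q\cdot\psi]\pm[t_p'\cdot\psi']+\sum_{l,l'}Q_{ll'}\,[t_l\cdot\psi]\,[t'_{l'}\cdot\psi'].
\end{equation}
Here $t_l$ is a basis of $E_W$. The form $t_q$ is $\WW$-valued, square-integrable at $Y$, and holomorphic elsewhere except for simple poles at the $x_i$ with residues in $\bb q_i$. The primed forms are analogous. These forms, $Q$, $\mc K$ and $A$ vary holomorphically on the reduced space near $\Gamma$, and do not depend on $L$ or $L'$.

On $\Gamma$, with $t_l$ orthonormal and $t_l'=\ov{t_l}$, we have
\begin{equation}\label{green}
Q=\pm1,\qquad t_q=\partial\sum_i q_i\,\mathsf G(\,\cdot\,,x_i),\qquad
\mc K=\exp\sum_{i\ne j}p_i\cdot q_j\,\mathsf G(x_i,x_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $\TT_q\subset\TT$ and $\mc F_q\subset\mc F$ be defined by the conditions $q_i\cdot\Phi(x_i)=0$. They satisfy the analogue of \eqref{poincare}, with the same quotient $\mc Z$. So a section of $\mc E$ has a class in $H^1(\TT_q)\otimes\mc O$, which lifts its even period. By \eqref{beta}, the linear function $\beta(\,\cdot\,,u_0')$ depends only on this class.

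On the reduced fiber, the even part of $\mc F_q$ is a vector bundle $\mc T_q$, and
\[
0\longrightarrow\TT_q\longrightarrow\mc T_q\overset{d}{\longrightarrow}K\mc T\longrightarrow0
\]
is exact. Since $H^1(K\mc T)\to H^2(\TT_q)=T^G$ is an isomorphism, we get $H^1(\TT_q)/E=H^1(\mc T_q)$. The dual space $H^0(K\mc T_q^\vee)$ consists of the forms with the singularities stated for $t_q$. Its subspace $E_W$ is dual to the quotient $H/E$.

Modulo $\mc J^2$, the form $\hps_\alpha$ has local primitives $\theta\psi_\alpha+\sum\eta_a\varphi_a$ in $\mc F_q$, where the $\varphi_a$ are local sections of $\mc T_q$. Its class is the cocycle of differences of these primitives. Regluing the $a$-th disc adds $\pm\eta_a\chi_a\psi_\alpha$ to $\theta\psi_\alpha$, while the $\varphi_a$ contribute a coboundary in $\mc T_q$. Hence the image of the class in $H^1(\mc T_q)$ is $\pm\sum\eta_a\chi_a\psi_\alpha$. Its pairing with $t\in H^0(K\mc T_q^\vee)$ is $\pm[t\cdot\psi_\alpha]$.

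The reduction of $\beta(\,\cdot\,,u_0')$ vanishes on $E$. It is therefore the pairing with a unique form $t_q$, and this gives the first term of \eqref{S}. The second is symmetric. The leading term of $P^+\hps$ is orthogonal to all $e_\beta'$, so it is determined by its image in $H/E$. The same holds for $P^+\hps'$, and this gives the third term. All the coefficients were defined using only ordinary one-forms and topology, so they do not involve $L$ or $L'$.

On $\Gamma$, the orthogonal complement of the $e'_\beta$ is $\ov{E_W}$, on which the pairing is minus the Hodge metric. This gives $Q$. The function $\phi=\sum q_i\mathsf G(\,\cdot\,,x_i)$ is harmonic away from the $x_i$. The form $\bar\partial\phi$ has the residues of $u_0'$ and is orthogonal to $E$, so $u_0'=\bar\partial\phi$. For a closed form $a$ vanishing near the punctures, $\int a\wedge\bar\partial\phi=-\int a\wedge\partial\phi$. So $t_q=\partial\phi$, with the sign absorbed in \eqref{S}. Finally, the formula for $\mc K$ follows from \eqref{betared} by integration by parts.
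\end{proof}

The reduced space of $\frm\times\ov\frm$ is locally a complexification of $\Gamma$. So \eqref{green} also shows that $h$ does not depend on the disc and paths used in \eqref{beta}.

\subsection{Extension across the bad locus and over the Picard variety}

Write $\lambda(\mc V)=\det H^0(\mc V)\otimes\det H^1(\mc V)^{-1}$. We trivialize $\det T^G$ by a unit vector and $\det W^G$ by its conjugate. Then $\Ber\mc E$ reduces to $\lambda(K\mc T)\lambda(L\mc T_\xi)^{-1}$. Taking residues identifies $K\mc T_\xi/K\mc T$ with $\bigoplus\bb\xi_i$, so the $\xi_i$ give an isomorphism
\begin{equation}\label{xi}
\lambda(K\mc T)\cong\lambda(K\mc T_\xi).
\end{equation}
The top power of the odd cotangent space is $\lambda(KL(N))$. Thus $h$ is a section of $\mc L\boxtimes\mc L'$ on the reduced space, where
\begin{equation}\label{L}
\mc L_L=\lambda(K\mc T_\xi)\otimes\lambda(L\mc T_\xi)^{-1}\otimes\lambda(KL(N))\otimes\bigotimes_{i=1}^{2r}L_{x_i}.
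\end{equation}
This line is defined for every $L$ of degree $2g-2$. Scalar automorphisms of $L$ act on it with weight $-(d+m)+(d+k)+2r=0$. So $\mc L$ is a line bundle on the relative Picard variety.

\begin{proposition}\label{extension}
The section $h$ extends holomorphically to a neighborhood of all of $\Gamma$. For each point of $\mc H_m$, formulas \eqref{htop} and \eqref{S} define a section $h(L,L')$ of $\mc L\boxtimes\mc L'$ which is holomorphic on all of $\Pic^{2g-2}(C)\times\ov{\Pic^{2g-2}(C)}$. It vanishes if $L$ or $L'$ is not good.
\end{proposition}

\begin{proof}
The two formulas make sense for any good $L$ and $L'$. We check that they do not depend on the $\chi_a$. The products $t_l\cdot\psi$ lie in $H^0(KL(N))$. Since $q_i\cdot\xi_i=0$, the product $t_q\cdot\psi$ lies in $H^0(KL(N+D))$, and its polar part at a Ramond point is a multiple of $q_i\cdot\psi(x_i)$. Changing the $\chi_a$ therefore changes $[t_q\cdot\psi]$ by multiples of these odd quantities. Each is zero or a factor of the integrand, so the integral is unchanged.

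For the extension we use a two-term complex, as in Deligne's argument \cite[\S2.2]{FKP3}. Locally in all parameters, choose a sufficiently positive divisor $B$ away from the punctures and contours. Consider
\[
\rho:F^0=H^0(L\mc T_\xi(B))\longrightarrow F^1=H^0(L\mc T_\xi(B)|_B).
\]
This is a map of vector bundles with kernel $H^0(L\mc T_\xi)$ and cokernel $H^1(L\mc T_\xi)$ at each point. The integrand of \eqref{htop} is defined for $\psi\in F^0$. Multiply it by the product of all components of $\rho(\psi)$ and integrate over $\Pi F^0$, and do the same on the second factor. The result is holomorphic everywhere. It equals \eqref{htop} where $\rho$ and $\rho'$ are surjective, and it is zero elsewhere. These local extensions agree on overlaps by the density in Lemma \ref{good}.
\end{proof}

\section{The Mumford isomorphism and the sum over spin structures}\label{spin}

At $L=K$, the line \eqref{L} is
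\[
\mc L_K=\lambda(K^2(N))\otimes\bigotimes_{i=1}^{2r} K_{x_i}=\lambda(K^2(N+D)),
\]
the canonical line of $\mc H_m$. Let $\mc P(M,M')=\lambda(MM')\lambda(\mc O)\lambda(M)^{-1}\lambda(M')^{-1}$ be the Deligne pairing of line bundles. It is bimultiplicative, and is canonically trivial if either argument is $\mc O$ \cite{De}.

\begin{lemma}\label{class}
On $\Pic^{2g-2}(C)$ there is a unique isomorphism
\[
\mc L_L\cong\mc L_K\otimes\mc P\bigl(LK^{-1},\,K(D)L^{-2}\bigr)
\]
which is the identity at $L=K$. It varies algebraically over $\mc H_m$.
\end{lemma}

\begin{proof}
Put $M=LK^{-1}$ and ignore lines that do not depend on $M$. Filtering a vector bundle $\mc V$ by line bundles gives
\begin{equation}\label{rank}
\lambda(M\mc V)\cong\lambda(M)^{\rk\mc V}\otimes\mc P(M,\det\mc V).
\end{equation}
Serre duality gives $\lambda(M)\cong\lambda(KM^{-1})$, hence $\lambda(M)^2\cong\mc P(M,MK^{-1})$. Therefore
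\begin{align*}
\mc L&\cong\lambda(M)^{-5}\,\mc P(M,K^5(N))^{-1}\otimes\lambda(M)\,\mc P(M,K^2(N))\otimes\mc P(M,\mc O(D))\\
&\cong\lambda(M)^{-4}\otimes\mc P(M,K^{-3}(D))\;\cong\;\mc P(M,M^{-2}K^{-1}(D)).
\end{align*}
The Picard variety is connected and projective, so the value at $K$ fixes the isomorphism. The last assertion is the seesaw principle.
\end{proof}

When $L^2\cong K(D)$, the second argument of $\mc P$ is trivial. We obtain an isomorphism
\[
\mu_L:\mc L_L\longrightarrow\mc L_K .
\]

We now compare $\mu_L$ with the super Mumford isomorphism. For the first two factors of \eqref{L}, we may replace $\mc T_\xi$ by $\mc O^4\oplus\mc O(N)$, which has the same rank and determinant. Indeed, by \eqref{rank} there is a unique such identification over the Picard variety which is the identity at $L=K$. For $G=1$ it is the evident one given by the $\xi_i$. In general it is Deligne's isomorphism \cite{De}, and it is part of our definition of the orbifold measure.

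After this replacement, the two factors become the reduction of $\Ber^5(R\pi_*\omega')$ times the NS insertion lines $(KL^{-1})_x$, $x\in N$. Here $\omega'$ is the extended Berezinian sheaf of \cite{DO}, and $\Ber R\pi_*\omega'=\Ber R\pi_*\omega\otimes\ell^{-1}$. The super Mumford isomorphism is an algebraic isomorphism from $\Ber^5(R\pi_*\omega)$, tensored with the NS insertion lines, to $\omega_\frm$; see \cite{FKP2} and \cite[Appendix B]{DO}. Since $\ell^2$ is trivial, its reduction gives an isomorphism $\mc L_L\to\mc L_K$ for each twisted spin structure.

The \emph{measure} is the image of $h$ under this isomorphism and its conjugate. Because $\mc Jh=0$, the reduction is all that is needed.

\begin{proposition}\label{mumford}
The reduction of the super Mumford isomorphism is $c\,\mu_L$, for a nonzero constant $c$ depending only on $g$ and $n+k$.
\end{proposition}

\begin{proof}
By uniqueness, replacing $\mc T_\xi$ by $\mc O^4\oplus\mc O(N)$ is compatible with Lemma \ref{class}. After this replacement neither isomorphism involves the cover or the states. Their ratio is an invertible algebraic function on the moduli space of pointed twisted spin curves. It is constant by Lemma \ref{units}.
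\end{proof}

We normalize the super Mumford isomorphism by $c=1$.

A section of the Berezinian which is annihilated by $\mc J$ is canonically a top-degree form on the reduced space. Its product with a cutoff function depends only on the reduction of that function. So the integral of our measure over the odd variables is the restriction of this form to $\Gamma$, for every choice of thickening, coordinates and partition of unity.

The GSO projection sums over each spin structure with weight $2^{-g}$. We include a factor $\ii/2\pi$ for each complex dimension, and obtain a top-degree form on $\mc H_m$:
\[
\nu=\Bigl(\frac{\ii}{2\pi}\Bigr)^{d+m}\,2^{-2g}\sum_{L,L'}(\mu_L\otimes\mu_{L'}')\,h(L,L').
\]

\begin{theorem}\label{gso}
We have $\nu=(\ii/2\pi)^{d+m}\,h(K,K)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{class} and \ref{theta}, every holomorphic section $s$ of $\mc L$ on $\Pic^{2g-2}(C)$ satisfies
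\[
\sum_{L^2\cong K(D)}\mu_L\,s(L)=2^g\,s(K).
\]
By Proposition \ref{extension}, we may apply this to the first variable of $h$, and its conjugate to the second.
\end{proof}

\section{The amplitude}

We evaluate \eqref{htop} at $L=L'=K$. The $\chi_a$ are now vector fields. Choose the first $d$ around discs containing no puncture, so that they give a basis of the tangent space $H^1(K^{-1}(-Y))$ of $\mc H$. Choose the other $k$ to be $\partial_z$ around small discs centered at the gravitons. Let $S_0$ be the expression \eqref{S}, with only the first $d$ terms kept in each bracket. Write $\det(\xi\cdot\xi')$ for the determinant of the $k\times k$ matrix $(\xi_i\cdot\xi_j')$; it is $1$ if $k=0$.

\begin{proposition}\label{exact}
Let $e_\alpha$ be an orthonormal basis of $E$, and put $\psi=\sum\gamma_\alpha e_\alpha$ and $\psi'=\sum\gamma_\alpha'\ov{e_\alpha}$. For all momenta,
\begin{equation}\label{nu}
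\nu=\pm\Bigl(\frac{\ii}{2\pi}\Bigr)^{d+m}\det(\xi\cdot\xi')\;\mc K
\int d\gamma\,d\gamma'\;e^{-S_0}\prod_{i=1}^{m}\epsilon_i\psi(x_i)\cdot\psi'(x_i).
\end{equation}
\end{proposition}

\begin{proof}
The residue theorem gives an exact sequence
\[
0\to E\to H^0(K\mc T_\xi)\to\bigoplus_i\bb\xi_i\to T^G\to H^1(K\mc T_\xi)\to0 .
\]
If the $\xi_i$ are dependent, then $K$ is not good and both sides of \eqref{nu} vanish. The same holds for the $\xi_i'$. Otherwise $K$ is good and $F=E$, so we may take $\psi_\alpha=e_\alpha$ and $A=1$. The sequence shows that \eqref{xi} contributes the determinant of the $\xi_i$. Together with the second factor, this gives $\det(\xi\cdot\xi')$.

Let $\eta$ be the variable attached to the disc around a graviton $x_i$. Since $\psi$ is holomorphic there, $\eta$ does not occur in $[t_l\cdot\psi]$. By \eqref{green}, its coefficient in $[t_q\cdot\psi]$ is $q_i\cdot\psi(x_i)$. Every nonzero term of \eqref{htop} contains $\eta$ and $\eta'$, so it contains
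\[
(q_i\cdot\psi(x_i))\,(p_i\cdot\psi'(x_i))=\epsilon_i\psi(x_i)\cdot\psi'(x_i).
\]
Extracting these $k$ factors leaves $e^{-S_0}$. Now apply Theorem \ref{gso}.
\end{proof}

Thus, after the sum over spin structures, gravitons and Ramond--Ramond states enter in the same way. Multiply all momenta by $\kappa$, keeping the polarizations and the constant fluxes fixed. Let $w$ be the total number of gravitons and waves. By \eqref{nu}, the limit
\[
\nu_0=\lim_{\kappa\to0}\kappa^{-2w}\nu
\]
exists at each point of $\mc H_m$. If $k=0$ there are no momenta, and $\nu_0=\nu$.

\begin{theorem}\label{main}
Let $g\ge2$, let $G\subset SU(5)$ be finite, and take any $n$ twist fields of age one and any external states as in Section \ref{states}.
\begin{enumerate}
\item The measure is holomorphic near the whole quasi-diagonal. Its integral over the odd variables, summed over spin structures, is the form $\nu$ of \eqref{nu}, independently of all choices.
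\item For small $\kappa$, the integral of $\nu$ over a fiber of $\mc H_m\to\mc H$ converges absolutely, and
\[
\lim_{\kappa\to0}\kappa^{-2w}\int_{\mc H_m/\mc H}\nu=\int_{\mc H_m/\mc H}\nu_0
=\pm\det(\xi\cdot\xi')\,\partial_{\epsilon_1}\cdots\partial_{\epsilon_m}
\det\Bigl(\epsilon+\frac{\ii}{2\pi}\Theta\Bigr)\Big|_{\epsilon=0}.
\]
\item The form $\nu_0$ is absolutely integrable on $\mc H_m$, and
\[
\int_{\mc H_m}\nu_0=\pm\det(\xi\cdot\xi')\;\partial_{\epsilon_1}\cdots\partial_{\epsilon_m}I .
\]
\end{enumerate}
In particular, suppose that $W^G=0$ and that every Ramond puncture carries the same flux $\epsilon$. Then the amplitude $\frac1{(2g-2)!}\int\nu$ equals $\pm I(\epsilon)$, which up to sign is the contribution of $\ov{\mc H}$ to the equivariant Gromov--Witten invariant of $[\bb^5/G]$.
\end{theorem}

\begin{proof}
Part 1 follows from Propositions \ref{top}, \ref{extension} and \ref{exact} and the discussion before Theorem \ref{gso}.

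The first two terms of $S_0$ are of order $\kappa$, and $\mc K\to1$. By \eqref{curv} and \eqref{green}, the third term is $\pm\sum\gamma_\alpha\Theta_{\alpha\beta}\gamma_\beta'$. Define a matrix of $(1,1)$-forms in the variable $x_i$ by
\[
(\Omega_i)_{\alpha\beta}=\frac{\ii}{2\pi}\,\epsilon_ie_\alpha(x_i)\wedge\ov{e_\beta(x_i)} .
\]
The Berezin integral of a Gaussian is a determinant, so
\begin{equation}\label{nuzero}
\nu_0=\pm\det(\xi\cdot\xi')\,\partial_{s_1}\cdots\partial_{s_m}
\det\Bigl(\sum_i s_i\Omega_i+\frac{\ii}{2\pi}\Theta\Bigr)\Big|_{s=0}.
\end{equation}
This is linear in each $\Omega_i$, and $\int_C\Omega_i$ is the matrix of $\epsilon_i$ on $E$. The second equality of part 2 follows.

For the first equality we must exclude contributions from collisions. Near any point of the compactified fiber $C^m$, choose the first $d$ discs away from all the $x_i$. By \eqref{green}, the coefficients of $S_0$ are then bounded. At a graviton or wave, the last product in \eqref{nu} involves only the $T^G$-components of $\psi$, which are bounded. At a constant flux it is integrable in $x_i$, and $\mc K$ does not depend on that $x_i$. In the other variables, $\mc K$ is bounded by a constant times $\prod|x_i-x_j|^{-\delta}$, where $\delta>0$ can be taken as small as we like once $\kappa$ is small. Dominated convergence gives the first equality.

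Each term of \eqref{nuzero} contains $d$ entries of $\Theta$. By \eqref{curv} and the Cauchy--Schwarz inequality, such a product is bounded by a constant times $(\ii\operatorname{tr}\Theta)^d$. This is a multiple of a power of a Chern form, so it is integrable on $\mc H$. The integrals over $C$ of the absolute values of the entries of $\Omega_i$ are bounded independently of the curve, because the $e_\alpha$ are orthonormal. Thus $\nu_0$ is absolutely integrable. Part 3 now follows from part 2, Fubini's theorem and \eqref{chern}.

For the last assertion, $I$ is homogeneous of degree $m=2g-2$, so $\partial_\epsilon^mI=m!\,I(\epsilon)$.
\end{proof}

\begin{corollary}\label{flatcor}
In flat space, $\int\nu_0$ is given by \eqref{flat}. The amplitudes in which all Ramond--Ramond states are waves determine the restriction of the quintuple Hodge integral $I$ to $\mathfrak{sl}_5$. For every $g\ge2$, they are not all zero.
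\end{corollary}

\begin{proof}
Take $G=1$, so that $n=0$, $k=5$ and $m=2g+3$. Choose $m$ general pairs $(p_i,q_i)$ with $p_i\cdot q_i=0$. Any five of the $p_i$ are independent and $m>5$, so they satisfy a linear relation with all coefficients nonzero. The same holds for the $q_i$. After rescaling each $p_i$ and $q_i$, momentum is therefore conserved.

For the gravitons take $\xi_i=p_i$ and $\xi_i'=q_i$, so that $\det(\xi\cdot\xi')\ne0$. By multilinearity, the amplitudes determine $\partial_{\epsilon_1}\cdots\partial_{\epsilon_m}I$ for general nilpotent $\epsilon_i$ of rank one. Such matrices span $\mathfrak{sl}_5$, which proves the second assertion.

Mumford's relation $c(\mathbb E)c(\mathbb E^\vee)=1$ for the ordinary Hodge bundle $\mathbb E$ \cite{Mu2} gives $\lambda_g^2=0$ and $\lambda_{g-1}^2=2\lambda_g\lambda_{g-2}$. It also shows that the two factors of \eqref{flat} with eigenvalues $x$ and $-x$ have product $(-1)^gx^{2g}$. For $\epsilon=\operatorname{diag}(a,b,c,x,-x)$ with $a+b+c=0$, we find
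\[
I(\epsilon)=\frac{(-1)^{g-1}}{2}\,abc\,x^{2g}\int_{\ov{\mc M}_g}\lambda_{g-1}^3
=\frac{(-1)^{g-1}}{2}\,abc\,x^{2g}\,\frac{|B_{2g}|\,|B_{2g-2}|}{2g\,(2g-2)\,(2g-2)!},
\]
where the last equality is the formula of Faber and Pandharipande \cite{FP}. This is nonzero when $abcx\ne0$.
\end{proof}

\begin{remark}
Let $G\subset SU(3)$ fix only the origin of $\bb^3$. The target is then $[\bb^3/G]\times\bb^2$, and there are two gravitons. For $\epsilon\in\mathfrak{sl}_2$, acting only on $\bb^2$, Mumford's relation shows that $I(\epsilon)$ is $\pm(\det\epsilon)^g$ times the contribution of $\ov{\mc H}$ to the ordinary invariant of $[\bb^3/G]$. In this case Theorem \ref{main} is the formula of \cite{AGNT,BCOV} for the orbifold.

The theorem also allows fluxes whose trace on $\bb^2$ is nonzero and is compensated on $\bb^3$. For such $\epsilon$, the quotient $I(\epsilon)/\det(\epsilon|_{T^G})$ is, up to sign, the corresponding refined invariant in the sense of \cite{BS}. For $G=\z/3$ acting by scalars, these are the invariants which Brini and Schuler relate to local $\mathbb P^2$ by crepant resolution.
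\end{remark}

\appendix

\section{A theta identity}

\begin{lemma}\label{theta}
Let $J$ be the Jacobian of $C$, let $\delta\in J$, and let $s$ be a holomorphic section of the line bundle $v\mapsto\mc P(v,\delta-2v)$. Using the trivializations of $\mc P$ along $J\times0$ and $0\times J$, we have
\[
\sum_{2v=\delta}s(v)=2^g\,s(0).
\]
\end{lemma}

\begin{proof}
Write $J=\bb^g/(\z^g+\Omega\z^g)$ and lift $\delta$ to $\bb^g$. Since $\lambda$ is inverse to a theta bundle, $\mc P$ has the multipliers of $\vartheta(v)\vartheta(v')/\vartheta(v+v')$. Its sections are represented by $\z^g\times\z^g$-periodic functions satisfying
\[
\varphi(v+\Omega a,v')=e^{2\pi\ii\,a\cdot v'}\varphi(v,v'),\qquad
\varphi(v,v'+\Omega a)=e^{2\pi\ii\,a\cdot v}\varphi(v,v')
\]
for $a\in\z^g$. The two trivializations are evaluation at $v'=0$ and at $v=0$, since they agree at the origin.

Thus $s$ is a periodic entire function with $s(v+\Omega j)=e^{2\pi\ii\,j\cdot(\delta-4v-2\Omega j)}s(v)$. If $s=\sum_lc_le^{2\pi\ii\,l\cdot v}$, this says
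\begin{equation}\label{recursion}
c_{l+4j}=c_l\,e^{2\pi\ii\,j\cdot(\Omega l+2\Omega j-\delta)} .
\end{equation}
The solutions of $2v=\delta$ in $J$ are $v=(\delta+\Omega a+b)/2$, with $a,b\in\{0,1\}^g$. There $v'=-\Omega a-b$, so the trivialized value of $s$ is $e^{2\pi\ii\,a\cdot v}s(v)$. Summing over $b$ gives
\[
2^g\sum_{l\equiv a\ (2)}c_l\,e^{\pi\ii\,(l+a)\cdot(\delta+\Omega a)}
=2^g\sum_{l\equiv a\ (2)}c_{-l-2a}=2^g\sum_{l\equiv a\ (2)}c_l ,
\]
where the first equality is \eqref{recursion} with $j=-(l+a)/2$. Summing over $a$ gives $2^g\sum_lc_l=2^gs(0)$.
\end{proof}

\section{Units on the moduli space of twisted spin curves}

\begin{lemma}\label{units}
Let $g\ge2$. On the moduli space of smooth twisted spin curves with $2r>0$ labeled Ramond points and any number of further labeled points, every invertible algebraic function $\phi$ is constant.
\end{lemma}

\begin{proof}
Fix $C$ and all the points except the Ramond point $x_1$. Let $C'\to C$ be the pullback of multiplication by $2$ on $J$ under an Abel--Jacobi embedding. It is a connected \'etale cover with group $J[2]$. The pairs $(x_1,L)$ form the complement in $C'$ of the fibers over the other marked points $y$. Choosing lifts $\tilde y$, the divisor of $\phi$ on $C'$ is
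\[
\sum_y\sum_{\sigma\in J[2]}n_{y,\sigma}\,\sigma\tilde y .
\]
For general positions of the points $y$, the integers $n_{y,\sigma}$ are locally constant.

Move one point $y$. By Abel's theorem, the operator $\sum_\sigma n_{y,\sigma}\sigma^*$ annihilates $H^0(K_{C'})$. The eigenspace of the trivial character of $J[2]$ has dimension $g$, and every other eigenspace has dimension $g-1>0$. So all $n_{y,\sigma}$ vanish. Hence $\phi$ does not depend on $x_1$ or on $L$.

The same argument, with $C$ in place of $C'$, shows that $\phi$ does not depend on the other points. So $\phi$ is a unit on $\mc M_g$. The first homology of the mapping class group is finite, so $\phi$ has a holomorphic logarithm. It therefore has no zeros or poles along the boundary of $\ov{\mc M}_g$, and is constant.
\end{proof}

\end{document}
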